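\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bP}{\mathbb{P}}\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sExt}{\mathcal{E}\mathit{xt}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coh}{coh}\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
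\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A sharp classification theorem for $t$-structures with finite gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiorot, Mattiello and Tonolo proved that a filterable pair of $t$-structures with gap $n$ is related by $n$ tilts at torsion pairs. We determine the gaps for which filterability can be dropped. For noetherian, artinian or Grothendieck hearts it is automatic when $n\leq 3$, whereas for every $n\geq4$ the conclusion fails without it, even for hearts of finite length. Allowing more tilts does not help: we give an algebra of dimension $16$ and finite global dimension whose bounded derived category has infinitely many bounded $t$-structures, no two of which are related by any finite sequence of tilts. The last section contains applications to $t$-trees, Serre functors and stability conditions.
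\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A $t$-structure, in the sense of Be{\u\i}linson, Bernstein and Deligne \cite{BBD}, singles out an abelian category inside a triangulated one. The basic way of passing from one $t$-structure to another is due to Happel, Reiten and Smal\o\ \cite{HRS}: one tilts at a torsion pair in the heart. If $\cT$ arises from $\cD$ by $n$ successive tilts, then
\[
\cD^{\leq -n}\subseteq\cT^{\leq0}\subseteq\cD^{\leq0}.
\]
Let us call a pair $(\cD,\cT)$ with this property \emph{$n$-close}. Polishchuk \cite{Po} proved the converse for $n=1$. The classification theorem of Fiorot, Mattiello and Tonolo \cite[Theorem~2.13, Corollary~2.14]{FMT} gives the converse for every $n$, provided that the pair is \emph{filterable}: all the classes $\cD^{\geq i}\cap\cT^{\geq0}$ are co-aisles, or all the classes $\cD^{\leq i}\cap\cT^{\leq0}$ are aisles.

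The same conclusion is known for several special families: the $t$-structures given by certain tilting objects in noetherian categories of homological dimension two (Lo \cite{Lo}, following \cite{JMS}), those given by large tilting modules \cite{MPT}, and the compactly generated ones over commutative noetherian rings \cite{PV}. On the other hand, an intersection of two aisles need not be an aisle \cite{Bo,BPP}. Such examples only rule out one particular chain of tilts. They leave open whether some other chain of $n$ tilts, or a longer one, always exists, and we know of no earlier answer to either question.

In this paper we answer both. Call an abelian category \emph{torsion-complete} if every class of objects generates a torsion pair; noetherian, artinian and Grothendieck categories are examples. We prove that
\begin{enumerate}
\item if $n\leq3$ and both hearts are torsion-complete, then $(\cD,\cT)$ is $n$-close if and only if $\cT$ is obtained from $\cD$ by $n$ tilts, with no filterability assumption; for larger $n$, only $n-3$ of the $n-1$ conditions of \cite{FMT} are needed (Theorem~\ref{thm:positive});
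\item the bound $3$ is optimal: for each $n\geq4$ there is an $n$-close pair with hearts of finite length which is not related by $n$ tilts (Theorem~\ref{thm:four});
\item there is an algebra $A$ of dimension $16$, with two simple modules and finite global dimension, such that $D^b(\fmod A)$ has infinitely many bounded $t$-structures with hearts of finite length, no two of which are related by \emph{any} finite sequence of tilts and inverse tilts (Theorem~\ref{thm:main}).
\end{enumerate}
Statement (1) is elementary, and most of the work goes into (3). Disconnectedness results are known for silting mutation \cite{Du} and for mutation of exceptional sequences \cite{CHS}. They do not imply (3), where arbitrary torsion pairs are allowed and the intermediate hearts need not satisfy any chain condition.

There are six sections. Section~1 fixes the terminology.

In Section~2 we prove (1). We also observe that in the derived category of a Grothendieck category no bound on $n$ is needed when the heart of $\cT$ has a generator.

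In Section~3 we obtain (2) from an obstruction in the Grothendieck group.

In Section~4 we show that a heart of finite length with two simple objects separates the other bounded $t$-structures into two sides. This lets us control chains of tilts in any category which agrees with $D^b(\coh\bP^1)$ in low degrees.

In Section~5 we prove (3), by showing that $D^b(\fmod A)$ is such a category in infinitely many ways. The algebra $A$ comes from a non-commutative rational curve, as in the work of Burban and Drozd \cite{BD}. Algebras with two simple modules attached to singular rational curves are studied by Orlov \cite{Or}, and we claim no novelty for $A$ itself.

Section~6 contains the applications.

\section{Preliminaries}

\textbf{I. Notations.}
Subcategories are full and closed under isomorphisms, and modules are right modules. In a triangulated category $\cC$ we put $\Hom^j(M,N)=\Hom(M,N[j])$ and $\Hom^*=\bigoplus_j\Hom^j$. We write $\cX*\cY$ for the class of objects $M$ in a distinguished triangle $X\to M\to Y\to X[1]$ with $X\in\cX$ and $Y\in\cY$. A \emph{length category} is an abelian category whose objects have finite length. We fix a field $k$.

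\bigskip
\textbf{II. $t$-structures.}
As in \cite{FMT}, all $t$-structures are non-degenerate. A $t$-structure $\cE$ has heart $\cH_\cE$ and cohomology functors $H^i_\cE$, and $\cE^{[a,b]}=\cE^{\geq a}\cap\cE^{\leq b}$. Its shift $\cE[m]$ has aisle $\cE^{\leq -m}$. If $\cE$ is bounded and $M\neq0$, we denote by $\sup_\cE M$ and $\inf_\cE M$ the largest and the smallest $i$ with $H^i_\cE M\neq0$. We use two standard criteria.

\begin{proposition}\label{prop:hearts}
\begin{enumerate}
\item \cite[Lemma~3.2]{Br} An additive subcategory $\cS$ of $\cC$ is the heart of a bounded $t$-structure if and only if $\Hom^j(\cS,\cS)=0$ for $j<0$ and each object lies in some $\cS[j_1]*\dots*\cS[j_r]$ with $j_1>\dots>j_r$.
\item \cite[Lemma~3.14]{Ma}, \cite{KY} Let $(E_1,\dots,E_r)$ be a full exceptional sequence with $\Hom^j(E_a,E_b)=0$ for $a<b$ and $j\leq0$. Its extension closure is the heart of a bounded $t$-structure, and is a length category with simple objects $E_1,\dots,E_r$.
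\end{enumerate}
\end{proposition}

\bigskip
\textbf{III. Tilts.}
The \emph{tilt} of $\cE$ at a torsion pair $(\cX,\cY)$ in $\cH_\cE$ is the $t$-structure with co-aisle $\{M\in\cE^{\geq-1}: H^{-1}_\cE M\in\cY\}$. Its heart is $\cY[1]*\cX$ \cite{HRS}. By \cite{Po} (see \cite[Proposition~2.3]{FMT}), $\cE'$ is a tilt of $\cE$ if and only if $(\cE,\cE')$ is $1$-close.

An \emph{iterated HRS procedure of length $n$} is a sequence $\cE_0,\dots,\cE_n$ in which each term is a tilt of the preceding one. In that case $(\cE_i,\cE_j)$ is $(j-i)$-close for $i\leq j$.

\begin{definition}
Two $t$-structures are \emph{connected} if they are equivalent under the equivalence relation generated by ``$\cE'$ is a tilt of $\cE$''.
\end{definition}

\begin{remark}\label{rem:steps}
Let $\cE'$ be a tilt of $\cE$. Then $\cE[1]$ is a tilt of $\cE'$, so up to shifts an inverse tilt is again a tilt. If $\cE$ is bounded, so is $\cE'$, and both $\sup_{\cE'}M-\sup_\cE M$ and $\inf_{\cE'}M-\inf_\cE M$ belong to $\{0,1\}$. Hence a tilt changes $\sup M-\sup N$ and $\inf M-\inf N$ by at most $1$.
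\end{remark}

\section{The classification theorem without filterability}

\begin{definition}
An abelian category is \emph{torsion-complete} if $({}^\perp(\cS^\perp),\cS^\perp)$ is a torsion pair for every class of objects $\cS$. Orthogonals refer to $\Hom$.
\end{definition}

\begin{remark}
The pairs in the definition are exactly those with $\cX^\perp=\cY$ and ${}^\perp\cY=\cX$, so the notion is self-dual. The class $\cX={}^\perp(\cS^\perp)$ is closed under quotients, extensions and existing coproducts. If $M'$ is maximal among the subobjects of $M$ lying in $\cX$, then $M/M'\in\cS^\perp$. This classical argument of Dickson \cite{Di} shows that noetherian categories and Grothendieck categories are torsion-complete. By duality so are artinian categories.
\end{remark}

\begin{lemma}\label{lem:one}
Let $\cE,\cE'$ be $t$-structures with $\cE^{\geq0}\subseteq\cE'^{\geq0}$. If $\cH_\cE$ is torsion-complete, then $\cE^{\geq-1}\cap\cE'^{\geq0}$ is a co-aisle.
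\end{lemma}
\begin{proof}
Put $\cS=H^0_\cE(\cE'^{\leq0})$. For $M\in\cE'^{\leq0}\subseteq\cE^{\leq0}$ and $N\in\cE^{\geq-1}$ we have
\[\Hom(M[1],N)=\Hom(H^0_\cE M,H^{-1}_\cE N).\]
So $N\in\cE'^{\geq0}$ if and only if $H^{-1}_\cE N\in\cS^\perp$. The intersection is therefore the co-aisle of the tilt of $\cE$ at $({}^\perp(\cS^\perp),\cS^\perp)$.
\end{proof}

\begin{theorem}\label{thm:positive}
Let $(\cD,\cT)$ be an $n$-close pair in a triangulated category. Put $a=1$ if $\cH_\cD$ is torsion-complete and $a=0$ otherwise, and define $b$ in the same way from $\cH_\cT$. Suppose that $\cD^{\geq-i}\cap\cT^{\geq0}$ is a co-aisle for $a<i<n-b$. Then it is a co-aisle for every $i\in\bZ$, and $\cT$ is obtained from $\cD$ by an iterated HRS procedure of length $n$.

In particular, the conclusion holds for every $n$-close pair with $n\leq1+a+b$.
\end{theorem}
\begin{proof}
The intersection equals $\cD^{\geq-i}$ for $i\leq0$ and $\cT^{\geq0}$ for $i\geq n$. If $a=1$, Lemma~\ref{lem:one} applied to $(\cD,\cT)$ settles the index $i=1$. If $b=1$, apply it to $(\cT[-1],\cD[n-1])$, which is allowed because $\cT^{\geq1}\subseteq\cD^{\geq1-n}$; this settles $i=n-1$. So for every $i$ the intersection is the co-aisle of a $t$-structure $\cD_i$.

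We finish as in \cite{FMT}. For $i\leq j$ we have
\begin{equation}\label{eq:close}
\cD_i^{\geq0}\subseteq\cD_j^{\geq0}\subseteq\cD^{\geq-j}\cap\cT^{\geq i-j}=\cD_i^{\geq i-j}.
\end{equation}
Hence each term of $\cD=\cD_0,\cD_1,\dots,\cD_n=\cT$ is a tilt of the preceding one.
\end{proof}

In large categories one can dispense with the bound on $n$. The following argument is the one used for tilting modules in \cite{MPT}; for the lifting in (2), compare \cite{MZ}.

\begin{proposition}\label{prop:big}
Let $\cG$ be a Grothendieck category and $\cD$ the natural $t$-structure on $D(\cG)$.
\begin{enumerate}
\item If $(\cD,\cT)$ is $n$-close and $\cH_\cT$ has a generator, then $\cT$ is obtained from $\cD$ by an iterated HRS procedure of length $n$.
\item Let $\cC\subseteq D(\cG)$ be an essentially small triangulated subcategory to which $\cD$ restricts. If $\cT$ is a $t$-structure on $\cC$ and $(\cD|_\cC,\cT)$ is $n$-close, then $\cT$ is the restriction of a $t$-structure obtained from $\cD$ by an iterated HRS procedure of length $n$.
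\end{enumerate}
\end{proposition}
\begin{proof}
For a set $\cS$ of objects of $D(\cG)$, the class
\[\cS^+=\{N:\Hom(S[j],N)=0\text{ for all }S\in\cS,\ j>0\}\]
is a co-aisle \cite[Proposition~3.2]{AJS}. If $U$ is a generator of $\cG$, then $\cD^{\geq-i}=\{U[i]\}^+$, since a non-zero cohomology object is detected by a map from $U$ to the cocycles. Thus $\cD^{\geq-i}\cap\cS^+=(\cS\cup\{U[i]\})^+$, and Theorem~\ref{thm:positive} applies to every $n$-close pair $(\cD,\cT)$ with $\cT^{\geq0}$ of the form $\cS^+$.

(1) Let $V$ be a generator of $\cH_\cT$. Clearly $\cT^{\geq0}\subseteq\{V,U[n]\}^+$. An object $N$ of the latter class lies in $\cD^{\geq-n}\subseteq\cT^{\geq-n}$. If its lowest $\cT$-cohomology were in degree $-j<0$, then $\Hom(V[j],N)=\Hom(V,H_\cT^{-j}N)\neq0$. So the two classes are equal.

(2) Let $\cT'$ have co-aisle $(\cT^{\leq0}\cup\{U[n]\})^+$. Then $(\cD,\cT')$ is $n$-close, $\cT^{\leq0}\subseteq\cT'^{\leq0}$ and $\cT^{\geq0}\subseteq\cT'^{\geq0}$. Hence $\cT'$ restricts to $\cT$.
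\end{proof}

\section{Gap at least four}

We now show that the bound $n\leq1+a+b$ cannot be raised. The obstruction is the following.

\begin{lemma}\label{lem:pencil}
Let $\cE$ be a bounded $t$-structure on $\cC$, and let $f,g\colon L\to L'$ be morphisms with $\Cone f\in\cE^{\leq0}$ and $\Cone g\in\cE^{\geq2}$. Then $[L]=[L']$ in $K_0(\cC)$.
\end{lemma}
\begin{proof}
The map $H^i_\cE(f)$ is invertible for $i\geq2$, and $H^i_\cE(g)$ is invertible for $i\leq1$. So $L$ and $L'$ have isomorphic cohomology in every degree.
\end{proof}

Let $\mathbb X$ be the weighted projective line of type $(2,2)$; it is derived equivalent to a hereditary algebra of type $\widetilde A_3$. We recall some facts from \cite{GL}. The line bundles are $L(a,b)$ with $a,b\in\bZ$, subject to $L(a+2,b)=L(a,b+2)$. For fixed $a,b$, there is a full embedding $D^b(\coh\bP^1)\to D^b(\coh\mathbb X)$ sending $\cO(m)$ to $L(a+2m,b)$. There are exact sequences
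\begin{equation}\label{eq:XY}
\begin{gathered}
0\to L(a-1,b)\to L(a,b)\to X_a\to0,\\
0\to L(a,b-1)\to L(a,b)\to Y_b\to0.
\end{gathered}
\end{equation}
Here $X_a$ and $Y_b$ are exceptional simple sheaves which depend only on the parity of the index; the $X_a$ are supported at one weighted point and the $Y_b$ at the other. The space $\Hom^*(L(a,b),X_c)$ is $k$ in degree $0$ if $c\equiv a$, and vanishes otherwise. The space $\Hom^*(X_c,L(a,b))$ is $k$ in degree $1$ if $c\equiv a+1$, and vanishes otherwise. The same holds for $Y_c$, with $b$ in place of $a$.

\begin{theorem}\label{thm:four}
For every $n\geq4$ there is an $n$-close pair $(\cD,\cT)$ of bounded $t$-structures on $D^b(\coh\mathbb X)$, whose hearts are length categories, such that $\cT$ is not obtained from $\cD$ by an iterated HRS procedure of length $n$.
\end{theorem}
\begin{proof}
For $s\geq2$ consider
\[\Sigma(a,b,s)=\bigl(Y_{b+1}[s],\ L(a-2,b)[1],\ L(a,b),\ X_a[-2]\bigr).\]
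By the facts above this is an exceptional sequence, and the morphisms between distinct terms have degrees $s$, $s+1$, $1$, $3$ and $2$. It is full: the middle terms generate every $L(a+2m,b)$, and \eqref{eq:XY} then gives all line bundles. By Proposition~\ref{prop:hearts}(2) it is the set of simple objects of a length heart.

Let $\cD$ be defined by $\Sigma(0,0,2)$ and $\cT$ by $\Sigma(-1,1,n-2)[2]$. The objects $X_0$, $L(0,0)$, $L(-2,0)$, $Y_1$ are concentrated in $\cD$-degrees $-2,0,1,2$, respectively. The simple objects of $\cH_\cT$ are
\[Y_0[n],\qquad L(-3,1)[3],\qquad L(-1,1)[2],\qquad X_1.\]
From \eqref{eq:XY} we get
\[L(-1,0)\in\cD^{[-1,0]},\qquad L(-2,1)\in\cD^{[1,2]},\qquad L(-1,1),\,L(-3,1)\in\cD^{[-1,2]}.\]
Consequently $X_1=L(-1,0)/L(-2,0)\in\cD^{[-1,0]}$ and $Y_0=L(0,0)/L(-2,1)\in\cD^{[0,1]}$. As $n\geq4$, we obtain $\cH_\cT\subseteq\cD^{[-n,0]}$, so the pair is $n$-close.

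Suppose that $\cD=\cE_0,\dots,\cE_n=\cT$ is an iterated HRS procedure, and put $\cE=\cE_2$. Since $(\cD,\cE)$ is $2$-close and $(\cE,\cT)$ is $(n-2)$-close,
\[
\begin{aligned}
X_0&\in\cD^{\leq-2}\subseteq\cE^{\leq0},&\qquad X_1&\in\cT^{\leq0}\subseteq\cE^{\leq0},\\
Y_1&\in\cD^{\geq2}\subseteq\cE^{\geq2},& Y_0&\in\cT^{\geq n}\subseteq\cE^{\geq2}.
\end{aligned}
\]
So the inclusion $L(0,0)\to L(2,0)$ has its cone in $\cE^{\leq0}$, and the inclusion $L(0,0)\to L(0,2)=L(2,0)$ has its cone in $\cE^{\geq2}$. Lemma~\ref{lem:pencil} gives $[L(0,0)]=[L(2,0)]$. This is absurd, because the two line bundles have different degrees.
\end{proof}

\begin{remark}
The bounds for one torsion-complete heart, and for none, are optimal as well. Take $n=4$ above. The $t$-structures $\cD_1$ and $\cD_3$ exist by Lemma~\ref{lem:one}. By \eqref{eq:close} the pairs $(\cD,\cD_3)$ and $(\cD_1,\cT)$ are $3$-close, and $(\cD_1,\cD_3)$ is $2$-close. An iterated HRS procedure of the corresponding length for any of them would extend to one of length $4$ from $\cD$ to $\cT$.
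\end{remark}

\section{Hearts with two simple objects}

From now on all $t$-structures are bounded, unless they live on an unbounded derived category.

\begin{lemma}\label{lem:cut}
Let $\cD,\cE$ be $t$-structures such that $\cH_\cD$ is a length category. If $\sup_\cE$, or $\inf_\cE$, is constant on the simple objects of $\cH_\cD$, then $\cE$ is a shift of $\cD$.
\end{lemma}
\begin{proof}
By duality and a shift we may assume $\sup_\cE S=0$ for every simple $S$. Then $\cD^{\leq0}\subseteq\cE^{\leq0}$, and so $\cE^{\geq0}\subseteq\cD^{\geq0}$. Suppose that $M\in\cE^{\leq0}$ has $m=\sup_\cD M>0$. Choose a simple $S$ and a map $M[m]\to S$ which is an epimorphism on $H^0_\cD$. The truncation map $S\to H^0_\cE S$ is non-zero and its target lies in $\cD^{\geq0}$, so it is non-zero on $H^0_\cD$. The composite is thus a non-zero map from an object of $\cE^{\leq-1}$ to an object of $\cE^{\geq0}$, which is impossible. Hence $\cE^{\leq0}=\cD^{\leq0}$.
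\end{proof}

Let $K=\End(\cO\oplus\cO(1))$ be the Kronecker algebra, and identify $D^b(\coh\bP^1)$ with $D^b(\fmod K)$. Let $\cK$ be the natural $t$-structure of the latter, and $\cK_m$ its twist by $\cO(m)$. The simple objects of $\cH_{\cK_m}\simeq\fmod K$ are $\cO(m)$ and $\cO(m-1)[1]$. Torsion sheaves and the $\cO(m)$ with $m\geq0$ lie in $\cK$-degree $0$, and the $\cO(m)$ with $m<0$ lie in $\cK$-degree $1$.

\begin{definition}
A $t$-structure $\cE$ on $D^b(\coh\bP^1)$ is \emph{narrow} if $\cH_\cE\subseteq\cK^{[c,c+1]}$ for some $c$. For $d\geq2$, a triangle functor $F\colon D^b(\coh\bP^1)\to\cC$ is a \emph{$d$-equivalence} if $\cC$ is the smallest triangulated subcategory containing its image, and
\[\Hom^j(M,N)\longrightarrow\Hom^j(FM,FN)\]
is bijective whenever $M\in\cK^{\leq a}$, $N\in\cK^{\geq b}$ and $j\leq d-(a-b)$.
\end{definition}

Every $\cK_m$ is narrow. On a narrow heart, a $d$-equivalence is bijective on $\Hom^j$ for $j\leq d-1$, in particular for $j\leq1$. The next argument goes back to \cite[1.3.13--14]{BBD}.

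\begin{lemma}\label{lem:push}
Let $F$ be a $d$-equivalence and let $\cE$ be narrow. The essential image of $\cH_\cE$ is the heart of a $t$-structure $F\cE$ on $\cC$, and $F\colon\cH_\cE\to\cH_{F\cE}$ is an equivalence. In particular, $F$ sends non-zero objects to non-zero objects.
\end{lemma}
\begin{proof}
Let $\cS$ be the essential image. Bijectivity on $\Hom^j$ for $j\leq1$ shows that $\Hom^j(\cS,\cS)=0$ for $j<0$, that $\cH_\cE\simeq\cS$, and that $\cS*\cS=\cS$.

We claim that $\cS*\cS[j]\subseteq\cS[j]*\cS$ for $j\geq1$. An object on the left is the cone of a map $S[j-1]\to S'$ with $S,S'\in\cS$. For $j\geq2$ the map is zero. For $j=1$ it comes from a morphism in $\cH_\cE$, whose cone lies in $\cH_\cE[1]*\cH_\cE$. This proves the claim.

Every object of $\cC$ is an iterated extension of shifts of objects of $\cS$, and by the claim the shifts can be put in decreasing order. So Proposition~\ref{prop:hearts}(1) applies. Finally, $F$ commutes with the cohomology functors of $\cE$ and $F\cE$, which gives the last assertion.
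\end{proof}

Fix a $d$-equivalence $F$ and put $L_m=F\cO(m)$. For a $t$-structure $\cT$ on $\cC$ define
\[
u_m(\cT)=\sup\nolimits_\cT L_m-\sup\nolimits_\cT(L_{m-1}[1]),\qquad
v_m(\cT)=\inf\nolimits_\cT L_m-\inf\nolimits_\cT(L_{m-1}[1]).
\]
By Lemma~\ref{lem:cut}, each of $u_m$ and $v_m$ vanishes exactly at the shifts of $F\cK_m$. We call $\cT$ \emph{inner} if $u_m(\cT)\geq0$ and $v_m(\cT)\geq0$ for all $m\in\bZ$. Taking for $F$ the identity defines the inner $t$-structures on $D^b(\coh\bP^1)$. The $t$-structures of that category are classified in \cite{GKR}; we prove directly the little that we need.

\begin{lemma}\label{lem:line}
An inner $t$-structure $\cE$ on $D^b(\coh\bP^1)$ is narrow. If its heart is a length category, it is a shift of some $\cK_m$.
\end{lemma}
\begin{proof}
Suppose that $\cE$ is not a shift of any $\cK_m$. Then all $u_m(\cE)$ and $v_m(\cE)$ are at least $1$. This says that $\sup_\cE\cO(m)$ and $\inf_\cE\cO(m)$ are non-decreasing in $m$. The sequence $0\to\cO(m-1)\to\cO(m)^2\to\cO(m+1)\to0$ now gives
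\begin{align*}
\sup\cO(m+1)&\leq\max\{\sup\cO(m),\ \sup\cO(m-1)-1\}=\sup\cO(m),\\
\inf\cO(m-1)&\geq\min\{\inf\cO(m),\ \inf\cO(m+1)+1\}=\inf\cO(m).
\end{align*}
So both functions are constant.

Every object is a direct sum of shifts of line bundles and of torsion sheaves. The heart generates the category and is closed under summands, so it contains a shift of some line bundle. After shifting $\cE$, it therefore contains all the $\cO(m)$. If $W\neq0$ is a torsion sheaf and $W[j]\in\cH_\cE$, then $\Hom(\cO,W)\neq0$ and $\Ext^1(W,\cO)\neq0$ force $j\in\{-1,0\}$. Hence $\cH_\cE\subseteq\cK^{[0,1]}$.

This heart is not a length category. Otherwise the multiplicity of each simple object in $\cO(m)$ would be a non-negative affine function of $m\in\bZ$, hence constant, whereas the classes $[\cO(m)]$ are distinct.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $F\colon D^b(\coh\bP^1)\to\cC$ be a $d$-equivalence and $p\in\bP^1(k)$. Let $\cT$ be a $t$-structure on $\cC$ which is connected to $F\cK$, and suppose that $F\cO_p\in\cH_\cT$. Then $\cT=F\cE$ for an inner $t$-structure $\cE$. If $\cH_\cT$ is a length category, then $\cT$ is a shift of some $F\cK_m$.
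\end{theorem}
\begin{proof}
First we show that a $t$-structure whose heart contains $F\cO_p$ is inner. The exact sequence $0\to\cO(m)\to\cO_p\to\cO(m-1)[1]\to0$ of $\cH_{\cK_m}$ gives a distinguished triangle
\[L_m\to F\cO_p\to L_{m-1}[1]\to L_m[1]\]
whose first two maps are non-zero, by Lemma~\ref{lem:push}. Hence $\sup L_m\geq0$ and $\inf(L_{m-1}[1])\leq0$. The triangle then gives
\begin{align*}
\sup(L_{m-1}[1])&\leq\max\{0,\ \sup L_m-1\}\leq\sup L_m,\\
\inf L_m&\geq\min\{0,\ \inf(L_{m-1}[1])+1\}\geq\inf(L_{m-1}[1]),
\end{align*}
as required. In particular $F\cK$ and $\cT$ are inner.

By Remark~\ref{rem:steps} there is an iterated HRS procedure $F\cK=\cU_0,\dots,\cU_r$ which ends at a shift of $\cT$. Take $r$ minimal, so that no two terms are shifts of each other. Then every $\cU_i$ is inner. Indeed, suppose that $u_m(\cU_i)<0$. The function $u_m$ is non-negative at both ends and changes by at most $1$ at each step, so it vanishes both before and after the index $i$. Two terms would then be shifts of $F\cK_m$, a contradiction. The same argument applies to $v_m$.

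We now prove by induction that $\cU_i=F\cE_i$ with $\cE_i$ inner, starting from $\cE_0=\cK$. By Lemma~\ref{lem:push}, the torsion pair which defines $\cU_{i+1}$ is the image of a torsion pair in $\cH_{\cE_i}$. Let $\cE_{i+1}$ be the corresponding tilt of $\cE_i$. Then $F$ maps $\cH_{\cE_{i+1}}$ into $\cH_{\cU_{i+1}}$. As $F$ kills no non-zero object, it preserves $\sup$ and $\inf$ for these two $t$-structures. So $\cE_{i+1}$ is inner, and it is narrow by Lemma~\ref{lem:line}. The heart of $F\cE_{i+1}$ is contained in that of $\cU_{i+1}$, and both $t$-structures are bounded, so they are equal.

The last assertion follows from Lemma~\ref{lem:line}.
\end{proof}

\section{$t$-structures which are not connected}

\subsection{A non-commutative curve}
Assume that $k$ contains three distinct elements $x_1,x_2,x_3$. Let $s$ be the coordinate of $\bP^1$, and put
\[p=\infty,\qquad z=(s-x_1)(s-x_2)(s-x_3),\qquad R=k[[z]].\]
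Let $\nu\colon\bP^1\to X$ identify $x_1,x_2,x_3$ to a single point $o$, so that $\cO_X\subseteq\nu_*\cO$ is defined by $f(x_1)=f(x_2)=f(x_3)$. Define a coherent $\cO_X$-algebra $\cA$ as follows. It equals $\cO_X$ away from $o$. Near $o$, its sections are the pairs $(f,e)$, where $f$ is a section of $\nu_*\cO$ and $e$ is a lower triangular $3\times3$ matrix over $k$ with $e_{ii}=f(x_i)$. There is an exact sequence
\begin{equation}\label{eq:A}
0\to\mathcal N\to\cA\to\nu_*\cO\to0,
\end{equation}
where $\mathcal N$ is a nilpotent ideal of length $3$ supported at $o$. The completion of $\cA$ at $o$ is the $R$-algebra
\[\Omega=\begin{pmatrix}R&0&0\\ k&R&0\\ k&k&R\end{pmatrix},\qquad k=R/zR.\]
It has finite global dimension, being triangular with diagonal entries of finite global dimension.

Put $\cC=D^b(\coh\cA)$ and $M(m)=M\otimes\cO_X(mp)$. Let $\cC_o\subseteq\cC$ consist of the complexes with cohomology supported at $o$, and let $M\mapsto\widehat M\in D^b(\fmod\Omega)$ be completion at $o$. The sheaves $\sExt^j_\cA(M,N)$ are coherent over $\cO_X$, and by flatness their completions at $o$ are the modules $\Hom^j(\widehat M,\widehat N)$. If $M$ or $N$ lies in $\cC_o$, these sheaves are supported at $o$. Therefore
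\begin{equation}\label{eq:local}
\Hom^*(M,N)=\Hom^*(\widehat M,\widehat N)\qquad\text{if $M\in\cC_o$ or $N\in\cC_o$.}
\end{equation}
It follows that completion identifies $\cC_o$ with the category $D^b_{\rm fl}(\Omega)$ of bounded complexes with cohomology of finite length.

\subsection{Mutations at the singular point}
We use a version over $R$ of the mutation of exceptional sequences.

\begin{definition}
A \emph{triple of weight $(w_1,w_2,w_3)$} in an $R$-linear triangulated category is a sequence of objects $(Q_1,Q_2,Q_3)$ such that:
\begin{enumerate}
\item[(a)] they generate the category as a thick subcategory;
\item[(b)] $\Hom^*(Q_i,Q_i)=R$, and $\Hom^*(Q_j,Q_i)=0$ for $i<j$;
\item[(c)] for $i<j$ the $R$-module $\Hom^*(Q_i,Q_j)$ is $k$, placed in degree $w_j-w_i$;
\item[(d)] the composition $\Hom^*(Q_2,Q_3)\otimes\Hom^*(Q_1,Q_2)\to\Hom^*(Q_1,Q_3)$ is non-zero.
\end{enumerate}
\end{definition}

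The rows of $\Omega$ form a triple of weight $(0,0,0)$ in $D^b(\fmod\Omega)$.

\begin{lemma}\label{lem:mutation}
Let $(Q_1,Q_2,Q_3)$ have weight $(w_1,w_2,w_3)$, and let $Z$ be the cone of $z\colon Q_2\to Q_2$.
\begin{enumerate}
\item There is a triple $(Q_2,Q',Q_3)$ of weight $(w_2,w_1+2,w_3)$, where $Q'[1]$ is the cone of a map from $Q_1$ to a shift of $Z$.
\item There is a triple $(Q_1,Q'',Q_2)$ of weight $(w_1,w_3-2,w_2)$, where $Q''$ is the cone of a map from a shift of $Z$ to $Q_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $Q_2\xrightarrow{z}Q_2\xrightarrow{\pi}Z\xrightarrow{\partial}Q_2[1]$ for the defining triangle. Put $h=w_2-w_1$ and choose a non-zero $f\colon Q_1\to Q_2[h]$. Since $zf=0$, we have $f=\partial[h-1]\circ\alpha$ for some $\alpha\colon Q_1\to Z[h-1]$. Define $Q'$ by a distinguished triangle
\[Z[h-2]\xrightarrow{\ \beta\ }Q'\longrightarrow Q_1\xrightarrow{\ \alpha\ }Z[h-1].\]
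Condition (a) and the vanishing of $\Hom^*(Q_3,Q')$ are clear.

The space $\Hom^*(Z,Q_2)$ is spanned by $\partial$. So composition with $\alpha$ is a bijection $\Hom^*(Z[h-1],Q_2)\to\Hom^*(Q_1,Q_2)$, and $\Hom^*(Q',Q_2)=0$. Thus $\Hom^*(Q',Z)=0$. Since also $\Hom^*(Z,Q_1)=0$, we get
\[\Hom^*(Q',Q')\cong\Hom^*(Q',Q_1)\cong\Hom^*(Q_1,Q_1)=R,\]
with the identities corresponding to each other. Next, $\Hom^*(Q_2,Q')\cong\Hom^*(Q_2,Z[h-2])$ is one-dimensional. It is spanned by $g=\beta\circ\pi[h-2]$, which has degree $2-h=(w_1+2)-w_2$.

Finally, since $z$ kills $\Hom^*(Q_2,Q_3)$, there is an exact sequence
\[0\to\Hom^*(Q_2[1],Q_3)\xrightarrow{\partial^*}\Hom^*(Z,Q_3)\xrightarrow{\pi^*}\Hom^*(Q_2,Q_3)\to0.\]
By (d), the map $\alpha^*$ sends the image of $\partial^*$ bijectively onto $\Hom^*(Q_1,Q_3)$. Hence $\beta^*$ identifies $\Hom^*(Q',Q_3)$ with the kernel of $\alpha^*$, and this kernel is a complement of the image of $\partial^*$. So composition with $g$ is a bijection $\Hom^*(Q',Q_3)\to\Hom^*(Q_2,Q_3)$. This proves (d), and shows that $\Hom^*(Q',Q_3)$ is $k$ in degree $(w_3-w_2)-(2-h)=w_3-(w_1+2)$.

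(2) In the opposite category $(Q_3,Q_2,Q_1)$ is a triple of weight $(-w_3,-w_2,-w_1)$. Apply (1) to it.
\end{proof}

\begin{proposition}\label{prop:silting}
For each $n\geq0$ there is an object $G_n$ which generates $\cC$ as a thick subcategory and agrees with $\cO_X\oplus\cO_X(p)$ away from $o$, such that:
\begin{enumerate}
\item $\Hom^j(G_0,G_0)=0$ for $j\neq0$, and $A=\End(G_0)$ is a basic algebra of dimension $16$ with two simple modules;
\item for $n\geq1$ we have $\End(G_n)=K$, compatibly with restriction to $X\setminus\{o\}$, and $\Hom^j(G_n,G_n)\neq0$ exactly for $j\in\{0,-2n,-4n\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Two applications of Lemma~\ref{lem:mutation}(1) add $(2,2,0)$ to the weight, and two applications of Lemma~\ref{lem:mutation}(2) add $(0,-2,-2)$. So $4n$ mutations turn the rows of $\Omega$ into a triple $(Q_1,Q_2,Q_3)$ of weight $(2n,0,-2n)$.

Each mutation replaces the direct sum of the triple by the cone of a map from an object of $D^b_{\rm fl}(\Omega)$, or by the cone shifted by $[-1]$ of a map to such an object. By \eqref{eq:local} we can perform the same operations in $\cC$, starting from $\cA$. We obtain $P\in\cC$ with $\widehat P=Q_1\oplus Q_2\oplus Q_3$, which is isomorphic to $\cA$ modulo $\cC_o$. Put $G_n=P\oplus P(1)$.

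\emph{Generation.} Let $\cP$ be the thick subcategory generated by $G_n$. The cone of $P(m-1)\to P(m)$ is $\cO_p$ for every $m$, so $\cP$ contains $\cO_p$ and all $P(m)$. The cone of $z\colon P\to P(3)$ lies in $\cC_o$ and corresponds to $\widehat P\Lotimes_Rk$. This object generates $D^b_{\rm fl}(\Omega)$. Indeed, by (a) it generates $W\Lotimes_Rk$ for every $W\in D^b(\fmod\Omega)$, hence also $W\Lotimes_RR/z^rR$; and if $W\in D^b_{\rm fl}(\Omega)$, the latter has $W$ as a summand for $r\gg0$. So $\cC_o\subseteq\cP$. Consequently $\cP$ contains every $\cA(m)$, every $\nu_*\cO(m)$, and thus $\nu_*(\coh\bP^1)$. A coherent $\cA$-module $M$ is an extension of $M/M\mathcal N\in\nu_*(\coh\bP^1)$ by $M\mathcal N\in\cC_o$. Hence $\cP=\cC$.

\emph{Morphisms.} Put $\mathcal F^j=\sExt^j_\cA(P,P)$. For $n=0$ we have $\mathcal F^0=\cA$, and the other $\mathcal F^j$ vanish. Let $n\geq1$. For $j\neq0$ the sheaf $\mathcal F^j$ is supported at $o$, and by (b) and (c) it is non-zero exactly for $j=-2n,-4n$. The coherent algebra $\mathcal F^0$ equals $\cO_X$ away from $o$, and its completion at $o$ is the $R$-algebra $R\times R\times R$. So it is torsion-free, birational to $\cO_X$ and normal; that is, $\mathcal F^0=\nu_*\cO$.

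In all cases $H^1(X,\mathcal F^j(m))=0$ for $m\geq-1$; for $n=0$ use \eqref{eq:A}. The local-to-global spectral sequence therefore gives
\[\Hom^j(P(a),P(b))=H^0(X,\mathcal F^j(b-a))\qquad(a,b\in\{0,1\}),\]
compatibly with composition. This proves (2). For $n=0$, the sequence \eqref{eq:A} gives a surjection $A\to K$ whose kernel is nilpotent of dimension $4\cdot3$. This proves (1).
\end{proof}

\begin{remark}
Explicitly, $A$ is the algebra of matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with lower triangular $3\times3$ blocks, in which $a$ and $d$ have constant diagonals, $b$ has zero diagonal, and the diagonal of $c$ lies in the span of $(1,1,1)$ and $(x_1,x_2,x_3)$.
\end{remark}

\subsection{The $t$-structures $\cT_n$}
By derived Morita theory \cite{Ke}, the functor $\RHom(G_0,-)$ identifies $\cC$ with the category of perfect complexes over $A$. It sends $\nu_*\cO$ and $\nu_*\cO(-1)[1]$ to the two simple modules. So $A$ has finite global dimension, and $\cC=D^b(\fmod A)$.

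Let $\Gamma_n$ be the dg endomorphism algebra of $G_n$, truncated to degrees $\leq0$; the truncation does not change the cohomology. As $G_n$ is a compact generator of $D(A)$, the functor $\RHom(G_n,-)$ is an equivalence $D(A)\to D(\Gamma_n)$. It identifies $\cC$ with the dg modules of finite-dimensional total cohomology. Their natural $t$-structure gives a bounded $t$-structure $\cT_n$ on $\cC$, with
\[\cH_{\cT_n}=\{M:\Hom^j(G_n,M)=0\text{ for }j\neq0\}\simeq\fmod\End(G_n),\]
the equivalence being $\Hom(G_n,-)$; see \cite{KY}. Thus $\cT_0$ is the natural $t$-structure of $D^b(\fmod A)$. The sheaf $\cO_p$ lies in all of these hearts.

For $n\geq1$, restriction of scalars along $\Gamma_n\to H^0\Gamma_n=K$ defines a functor
\[F_n\colon D^b(\coh\bP^1)=D^b(\fmod K)\longrightarrow\cC.\]

\begin{lemma}\label{lem:dg}
For $n\geq1$ the functor $F_n$ is a $2n$-equivalence, $F_n\cK=\cT_n$ and $F_n\cO_p\cong\cO_p$. Moreover $\Hom^{2n+1}(\cH_{\cT_n},\cH_{\cT_n})\neq0$.
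\end{lemma}
\begin{proof}
On $\fmod K$ the functor $F_n$ is inverse to the equivalence $\Hom(G_n,-)$ above. So its image generates $\cC$. Also $F_n\cO_p\cong\cO_p$, because $\Hom(G_n,\cO_p)$ is the $K$-module $\Hom_{\bP^1}(\cO\oplus\cO(1),\cO_p)$.

Write $\Gamma=\Gamma_n$, and let $J$ be the kernel of $\Gamma\to K$. Its highest non-zero cohomology is in degree $-2n$. For $M\in\cK^{\leq a}$, complete the counit of adjunction to a triangle in $D(K)$:
\[\Phi\to M\Lotimes_\Gamma K\to M\to\Phi[1].\]
Over $\Gamma$, the counit is split by the unit $M\to M\Lotimes_\Gamma K$, whose cone is $M\Lotimes_\Gamma J[1]$. So $\Phi\cong M\Lotimes_\Gamma J[1]$ in $D(\Gamma)$. Hence $\Phi$ has cohomology in degrees $\leq a-2n-1$, and $H^{a-2n-1}\Phi=H^aM\otimes_KH^{-2n}\Gamma$. For $N\in\cK^{\geq b}$, adjunction gives an exact sequence
\begin{multline*}
\Hom^{j-1}(\Phi,N)\to\Hom^j(M,N)\to\Hom^j(F_nM,F_nN)\\
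\to\Hom^j(\Phi,N)\to\Hom^{j+1}(M,N).
\end{multline*}
Both terms involving $\Phi$ vanish for $j\leq2n-(a-b)$. So $F_n$ is a $2n$-equivalence, and $F_n\cK=\cT_n$.

Now take $M=K$, $N=H^{-2n-1}\Phi\neq0$ and $j=2n+1$. The fourth term is $\End(N)\neq0$ and the fifth vanishes. So the third is non-zero.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k$ be a field with at least three elements. The $k$-algebra $A$ has dimension $16$, two simple modules and finite global dimension. The bounded $t$-structures $\cT_0,\cT_1,\cT_2,\dots$ on $D^b(\fmod A)$ have length hearts, and any two of them have finite gap. No two of them are connected.
\end{theorem}
\begin{proof}
Each heart is the extension closure of two objects, so it lies in a bounded range of degrees for any bounded $t$-structure. Hence the gaps are finite.

Suppose that $\cT_m$ and $\cT_n$ are connected, with $0\leq m<n$. The heart of $\cT_m$ is a length category containing $\cO_p\cong F_n\cO_p$. By Theorem~\ref{thm:rigid}, $\cT_m$ is a shift of $F_n\cK_l$ for some $l$. In particular $\cH_{\cT_m}\simeq\fmod K$. This excludes $m=0$, because $A$ and $K$ are basic algebras of different dimensions.

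Let $m\geq1$. Since $\cK_l$ is narrow, $F_n$ is bijective on $\Hom^j(\cH_{\cK_l},\cH_{\cK_l})$ for $j\leq2n-1$. These groups vanish for $j\geq2$, as $K$ is hereditary. Since $2\leq2m+1\leq2n-1$, we get $\Hom^{2m+1}(\cH_{\cT_m},\cH_{\cT_m})=0$. This contradicts Lemma~\ref{lem:dg}.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:positive}, two $t$-structures with length hearts which are not connected have gap at least $4$. We do not know whether the value $4$ occurs. Nor do we know whether the generator in Proposition~\ref{prop:big}(1) is needed.
\end{remark}

\section{Applications}

\subsection{$t$-trees of finitely generated modules}
In \cite[Theorem~3.1]{FMT} the $t$-structures $\cD_i$ with co-aisles $\cD^{\geq-i}\cap\cT^{\geq0}$ are used to decompose each object of $\cH_\cD$ into a binary tree, its right $t$-tree, whose leaves lie in shifts of $\cH_\cT$.

\begin{corollary}
Let $B$ be a finite-dimensional algebra and $T$ a classical $n$-tilting module with $n\leq3$. The $t$-structure of $T$ on $D^b(\fmod B)$ is obtained from the natural one by $n$ tilts, and every finitely generated module has a right $t$-tree with all its vertices in $D^b(\fmod B)$.
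\end{corollary}
\begin{proof}
The pair is $n$-close and its hearts are $\fmod B$ and $\fmod\End(T)$. By Theorem~\ref{thm:positive}, all the $\cD_i$ exist on $D^b(\fmod B)$.
\end{proof}

For the algebra $A$ and $n\geq1$ the situation is the opposite. By Proposition~\ref{prop:big}(2), a shift of $\cT_n$ is the restriction of the last term of an iterated HRS procedure in $D(A)$ which starts at the natural $t$-structure. By Theorem~\ref{thm:main}, every such procedure, of any length, passes through a $t$-structure which does not restrict to $D^b(\fmod A)$.

\subsection{The Serre functor}
Even two $t$-structures related by an autoequivalence need not be connected.

\begin{corollary}
Let $\mathbb S$ be the Serre functor of $D^b(\fmod A)$. For $n\geq1$, the $t$-structures $\cT_n$ and $\mathbb S\cT_n$ are not connected.
\end{corollary}
\begin{proof}
Local duality at the smooth point $p$ gives $\mathbb S\cO_p\cong\cO_p[1]$, so $\cO_p$ lies in the heart of $\mathbb S\cT_n[-1]$. If the two $t$-structures were connected, Theorem~\ref{thm:rigid} would give $\mathbb S\cT_n[-1]=F_n\cK_l$ for some $l$; no shift occurs, since both hearts contain $\cO_p$. As $\cH_{\cK_l}\subseteq\cK^{\geq-1}$, we would have $\mathbb S\cH_{\cT_n}\subseteq\cT_n^{\geq-2}$. By Serre duality $\Hom^j(\cH_{\cT_n},\cH_{\cT_n})$ would vanish for $j\geq3$, contrary to Lemma~\ref{lem:dg}.
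\end{proof}

\subsection{Stability conditions}
We use the terminology of \cite{Br}.

\begin{corollary}
The space of stability conditions on $D^b(\fmod A)$ has infinitely many connected components.
\end{corollary}
\begin{proof}
Each $\cH_{\cT_n}$ is the heart of a stability condition, obtained by giving both simple objects the central charge $\sqrt{-1}$. If two slicings $\cP,\cP'$ are at distance less than $1/2$, then
\[\cP(>1/2)\subseteq\cP'(>0)\subseteq\cP(>-1/2).\]
So the $t$-structures with aisles $\cP(>0)$ and $\cP'(>0)$ are both tilts of the one with aisle $\cP(>-1/2)$. This gives the well-known fact that the $t$-structures of stability conditions in one component are connected. Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
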